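\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Far}{\operatorname{Far}}
\newcommand{\T}{\mathbf{T}}

\title{A short proof that multicut is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Vertex Multicut} and \textsc{Edge Multicut}, at most $p$ vertices or edges of an undirected graph are to be deleted so that each of a number of given terminal pairs becomes disconnected. Marx and Razgon solved both problems in time $2^{O(p^3)}\cdot n^{O(1)}$. We give a short, self-contained proof of their theorem. The reduction to bipedal instances is not needed: one branching rule leaves every vertex with at most two possible components, and this is enough for an encoding into \textsc{Almost 2SAT}. The proof uses neither important separators nor linear programming relaxations. It gives a deterministic algorithm with running time $2^{O(p^2\log p)}\cdot n^{O(1)}$, and a short additional argument recovers the best known bound, $2^{O(p\log p)}\cdot n^{O(1)}$.
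\end{abstract}

\section{Introduction}

A smallest set of edges or vertices separating one pair of terminals can be found by a flow computation. The multicut problem asks to separate many pairs $(s_1,t_1),\dots,(s_k,t_k)$ at once, and it is NP-hard already for three pairs \cite{DJPSY}. Whether a multicut of size at most $p$ can be found in time $f(p)\cdot n^{O(1)}$ was a well-known open question until Marx and Razgon \cite{MR} and, independently, Bousquet, Daligault, and Thomass\'e \cite{BDT} answered it. The main theorem of \cite{MR} gives the bound $O^*(2^{O(p^3)})$, where $O^*$ suppresses factors polynomial in the input size. We prove it in the following slightly stronger form.

\begin{theorem}\label{th:main}
There is a deterministic $O^*(2^{O(p^2\log p)})$ time algorithm that, for an instance of \textsc{Vertex Multicut} or \textsc{Edge Multicut}, finds a multicut of size at most $p$ or correctly reports that there is none.
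\end{theorem}

The proof occupies Sections~\ref{sec:framework}--\ref{sec:sat}. Section~\ref{sec:faster}, which is not needed for the theorem, lowers the bound to $O^*(2^{O(p\log p)})$.

\textbf{Previous work.} The algorithm of Marx and Razgon has four steps. Iterative compression provides a multicut $W$ of size $p+1$. Random sampling of important separators removes the \emph{shadow}, the part of the graph that the solution cuts off from $W$. Branching on shattering sets makes the instance \emph{bipedal}, meaning that each component of $G\setminus W$ has at most two neighbors in $W$. Bipedal instances are then encoded into \textsc{Almost 2SAT}. The two middle steps take up most of the proof. Bousquet et al.\ \cite{BDT} also pass through bipedal instances, and reach \textsc{2SAT} by a long sequence of further reductions.

Chitnis et al.\ \cite{CCHM} made shadow removal faster. The work closest to ours is that of Chu, Liu, Lokshtanov, Peng, Tian, and Xiao \cite{CLLPTX}, who keep the four steps, redesign the middle two, and obtain time $O^*(2^{O(p\log p)})$. Their shadow removal colors the vertices at random and enumerates important separators. Its analysis strengthens a hitting set lemma of Korhonen and Lokshtanov \cite{KL}. Their bipedal reduction combines minimum isolating separators with the half-integral relaxation of \textsc{Multiway Cut}, its dual, and complementary slackness. The algorithm for weighted multicut \cite{KMPSW} also keeps the bipedal reduction, and the almost-linear time algorithm for the edge version \cite{ALLS} builds on \cite{CLLPTX}.

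\textbf{Our techniques.} The main observation is that the instance never has to become bipedal. A Boolean encoding only needs a list, for each vertex, of two components that it may end up in. These lists may vary arbitrarily from vertex to vertex, and they are easy to get. We keep a known part of each component of the solution and compute the farthest minimum cut separating it from the other known parts. If a component extends beyond its cut, then it contains one of the few vertices of that cut. Guessing this vertex makes the cut larger, which can happen only a bounded number of times. Eventually every component lies inside its cut, and a counting argument shows that no vertex lies inside three of the cuts.

The same counting argument justifies a greedy test that removes the shadow. Thus both middle steps follow from two elementary facts on minimum cuts, Lemmas~\ref{lem:far} and~\ref{lem:uncross}. The two steps are independent of each other, and neither modifies the graph. As in \cite{MR,CLLPTX}, we finish with the \textsc{Almost 2SAT} algorithm \cite{RO}. The appendix contains a short proof of the version we use, so the only result on cuts taken for granted is the max-flow min-cut theorem with its algorithm.

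\textbf{Ideas taken from other work.} Closest sets, shadows, and the plan of going from compression to \textsc{Almost 2SAT} are due to Marx and Razgon \cite{MR}. Branching on the vertices of a farthest minimum cut goes back to work on \textsc{Multiway Cut} \cite{Marx,CLL}. Section~\ref{sec:shadow} is a streamlined form of the shadow removal of Chu et al.\ \cite{CLLPTX}: we run the greedy argument behind the hitting set lemma as an algorithm, which makes important separators unnecessary. The hashing in that section is from \cite{FKS}. Lemma~\ref{lem:three} is a vertex-cut counterpart of the ``pairwise intersection only'' lemma that He, Huang, and Saranurak \cite{HHS} use for edge cuts. The appendix follows Kratsch and Wahlstr\"om \cite{KW}. What we believe to be new is the replacement of the bipedal reduction by lists (Sections~\ref{sec:lists} and~\ref{sec:faster}).

\section{Framework: compression, shadows, lists}\label{sec:framework}

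Let $G$ be an undirected graph on $n$ vertices and $\T$ a set of terminal pairs. A vertex set $S$ is a \emph{multicut} if no component of $G\setminus S$ contains both terminals of a pair. Terminals may belong to $S$. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$, and let $N[X]=X\cup N(X)$. We write $A+v$ for $A\cup\{v\}$. In running times, $\log x$ stands for $\log_2(x+2)$.

This section states the three main lemmas and derives Theorem~\ref{th:main} from them.

\subsection{Compression}

We solve the following problem.

\begin{center}
\fbox{\parbox{0.9\linewidth}{
\textsc{Disjoint Compression}\smallskip

\emph{Input:} $G$, $\T$, $p$, and a multicut $W$ with $|W|\le p+1$.

\emph{Output:} A multicut of size at most $p$, or ``NO''. The answer ``NO'' is allowed only if no multicut of size at most $p$ is disjoint from $W$.}}
\end{center}

\begin{lemma}\label{lem:compression}
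\textsc{Disjoint Compression} can be solved in time $O^*(2^{O(p^2\log p)})$.
\end{lemma}

\begin{proof}[Proof (of Theorem~\ref{th:main})]
For the vertex version we use iterative compression \cite{RSV}. Insert the vertices one at a time, add each pair once both its terminals are present, and maintain a multicut of size at most $p$ in the current graph. Together with the next vertex it forms a multicut $W$ of size at most $p+1$. For every $Q\subseteq W$ with $|Q|\le p$, delete $Q$ and the pairs meeting it, and apply Lemma~\ref{lem:compression} to $W\setminus Q$ and $p-|Q|$. If some call returns a set $S$, continue with $S\cup Q$. Otherwise the current graph has no multicut of size at most $p$, and hence neither has $G$.

For the edge version, assume $p\le|E(G)|$. Build a graph with one vertex for each edge of $G$ and $p+1$ copies of each vertex of $G$, and join each edge to all copies of its endpoints. Replace each terminal pair by all pairs of copies. An edge multicut of $G$ is a vertex multicut of the new graph. Conversely, a vertex multicut of size at most $p$ spares a copy of every vertex, so the edges in it form an edge multicut of $G$.
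\end{proof}

\subsection{Shadows}

We describe a solution by the set $R$ of vertices that remain connected to $W$.

\begin{definition}[\cite{MR}]
A set $R\supseteq W$ is \emph{$W$-closest} if $|N(R')|>|N(R)|$ for every proper subset $R'$ of $R$ that contains $W$. Its \emph{shadow} is $V(G)\setminus N[R]$.
\end{definition}

If $R$ is $W$-closest, then every component of $G[R]$ meets $W$, since dropping a component adds no vertex to $N(R)$.

\begin{lemma}\label{lem:closest}
If some multicut $S$ of size at most $p$ is disjoint from $W$, then there is a $W$-closest set $R$ with $|N(R)|\le p$ such that no component of $G[R]$ contains a terminal pair.
\end{lemma}
\begin{proof}
Let $R_0$ be the set of vertices reachable from $W$ in $G\setminus S$. Then $|N(R_0)|\le p$, and no component of $G[R_0]$ contains a terminal pair. Take an inclusionwise minimal $R$ with $W\subseteq R\subseteq R_0$ and $|N(R)|\le p$.
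\end{proof}

The first main lemma finds a set that contains the boundary of $R$ and avoids its shadow.

\begin{lemma}[shadow removal]\label{lem:shadow}
Given $G$, $W$, and $p$, we can construct in time $O^*(2^{O(p\log p)})$ a family $\mathcal U$ of supersets of $W$ with the following property. For every $W$-closest set $R$ with $|N(R)|\le p$, some $U\in\mathcal U$ satisfies $N(R)\subseteq U\subseteq N[R]$.
\end{lemma}

\subsection{Components and lists}

\begin{definition}
A \emph{list assignment} $L$ gives each vertex $v$ a set $L(v)$ of at most two positive integers, called labels. It \emph{fits} a set $R$ if the components of $G[R]$ can be numbered $R_1,\dots,R_m$ so that $i\in L(v)$ for all $v\in R_i$.
\end{definition}

\begin{lemma}[two labels]\label{lem:lists}
Given $G$, $W$, and $p$ with $|W|\le p+1$, we can construct in time $O^*(2^{O(p^2\log p)})$ a family $\mathcal L$ of list assignments with the following property. For every $W$-closest set $R$ with $|N(R)|\le p$, some $L\in\mathcal L$ fits $R$.
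\end{lemma}

\begin{lemma}[encoding]\label{lem:encoding}
Given an instance of \textsc{Disjoint Compression}, a set $U\supseteq W$, and a list assignment $L$, in time $O^*(2^{O(p)})$ we can either find a multicut of size at most $p$ or report failure. Failure does not occur if there is a set $R$ such that $|N(R)|\le p$, no component of $G[R]$ contains a terminal pair, $N(R)\subseteq U\subseteq N[R]$, and $L$ fits $R$.
\end{lemma}

\begin{proof}[Proof (of Lemma~\ref{lem:compression})]
Apply Lemma~\ref{lem:encoding} to every $U\in\mathcal U$ and $L\in\mathcal L$, and answer ``NO'' if all attempts fail. If a multicut of size at most $p$ is disjoint from $W$, take $R$ from Lemma~\ref{lem:closest}. The set $U$ and the assignment $L$ that Lemmas~\ref{lem:shadow} and~\ref{lem:lists} provide for this $R$ give a successful attempt.
\end{proof}

\section{Removing the shadow}\label{sec:shadow}

We first prove the two facts on minimum cuts, and then use them to prove Lemma~\ref{lem:shadow}.

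\subsection{Minimum regions}

An \emph{$(A,B)$-region} is a set $X\supseteq A$ with $N[X]\cap B=\emptyset$. Let $\lambda(A,B)$ be the least value of $|N(X)|$ over all $(A,B)$-regions, or $\infty$ if there are none. Regions attaining this value are \emph{minimum}. The number $\lambda(A,B)$ is the size of a minimum vertex cut between $A$ and $B$, so it can be computed in polynomial time. It does not decrease when $A$ or $B$ grows.

\begin{lemma}[farthest region]\label{lem:far}
If $\lambda(A,B)<\infty$, then we can compute in polynomial time a minimum $(A,B)$-region $X=\Far(A,B)$ such that every component of $G[X]$ meets $A$, and $\lambda(A+v,B)>\lambda(A,B)$ for every $v\in N(X)$.
\end{lemma}
\begin{proof}
Since $|N(X)|=|N[X]|-|X|$, $N[X\cup X']=N[X]\cup N[X']$, and $N[X\cap X']\subseteq N[X]\cap N[X']$, we have
\begin{equation}\label{eq:sub}
|N(X\cup X')|+|N(X\cap X')|\le|N(X)|+|N(X')|.
\end{equation}
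Regions are closed under union and intersection, so by \eqref{eq:sub} minimum regions are too. Thus the union of all minimum regions, which is $M=\{v:\lambda(A+v,B)=\lambda(A,B)\}$, is a minimum region. Let $X$ consist of the components of $G[M]$ that meet $A$. Then $N(X)\subseteq N(M)$, so $X$ is minimum and $N(X)$ is disjoint from $M$.
\end{proof}

\begin{lemma}[uncrossing]\label{lem:uncross}
For vertex sets $X_1,\dots,X_r$, let $X_i'=X_i\setminus\bigcup_{j\ne i}N[X_j]$. Then
\[
\sum_i|N(X_i')|\le\sum_i|N(X_i)|.
\]
The inequality is strict if $r\ge3$ and $X_1\cap N(X_2)\cap N[X_3]\neq\emptyset$.
\end{lemma}
\begin{proof}
Suppose that a vertex $u$ is counted $a'$ times on the left and $a$ times on the right. We show $a'\le a$, using that a vertex of $X_j$ has no neighbor in $X_i'$ for $i\ne j$.
\begin{itemize}
\item If $u$ is in none of the sets $X_i$, then $u\in N(X_i')$ implies $u\in N(X_i)$.
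\item If $u$ is in exactly one set $X_j$, then $a'\le1$. If $a'=1$, then $u\in X_j\setminus X_j'$, so $u\in N(X_i)$ for some $i\ne j$ and $a\ge1$.
\item If $u$ is in two or more of the sets, then $a'=0$.
\end{itemize}
Now let $u\in X_1\cap N(X_2)\cap N[X_3]$. If $u\in X_3$, then $a'=0<a$. Otherwise $u\in N(X_3)$, and $a'\le1<2\le a$.
\end{proof}

\subsection{Testing a vertex}

Identify the vertices with $1,\dots,n$. Let $Y$ be a set of vertices, thought of as the candidates for deletion. To \emph{test} a vertex $v\notin W$, set $A=\{v\}$ and repeat these steps.
\begin{enumerate}
\item If $\lambda(A,W)>p$, then \emph{keep} $v$ and stop.
\item Let $X=\Far(A,W)$. If $N(X)\subseteq Y$, then \emph{discard} $v$ and stop.
\item Add the smallest vertex of $N(X)\setminus Y$ to $A$.
\end{enumerate}
Step 3 is reached only when $1\le\lambda(A,W)\le p$, and it increases $\lambda(A,W)$. Hence it is executed at most $p$ times. Let $U(Y)$ consist of $W$ and the vertices that are kept.

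\begin{lemma}\label{lem:test}
Let $R$ be $W$-closest, and suppose that $S=N(R)$ has size at most $p$. There is a set $F$ of at most $p^2$ vertices, disjoint from $S$, such that $S\subseteq U(Y)\subseteq N[R]$ whenever $S\subseteq Y$ and $Y\cap F=\emptyset$.
\end{lemma}
\begin{proof}
First test a vertex $v\in S$ with $Y=S$. There is a path from $v$ to $W$ whose other vertices all lie in $R$. In every round, the first vertex of this path outside $X$ belongs to $N(X)\cap R$, and so to $N(X)\setminus S$. Thus $v$ is kept. Let $F$ be the set of vertices added in Step 3 during these $|S|$ tests. Then $|F|\le p^2$ and $F\cap S=\emptyset$.

Now let $Y\supseteq S$ be disjoint from $F$. If the smallest vertex of $N(X)\setminus S$ is in $F$, then it is also the smallest vertex of $N(X)\setminus Y$. So the test of each $v\in S$ runs exactly as before, and $S\subseteq U(Y)$.

Finally, let $v$ be in the shadow $K=V(G)\setminus N[R]$. We claim that $A\subseteq K$ throughout the test of $v$. As long as this holds, $K$ is an $(A,W)$-region with $N(K)\subseteq S$, so Step 1 does not stop the test. Apply Lemma~\ref{lem:uncross} to $X=\Far(A,W)$ and $R$:
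\[
|N(X\setminus N[R])|+|N(R\setminus N[X])|\le|N(X)|+|N(R)|.
\]
The set $X\setminus N[R]$ is an $(A,W)$-region, so the first term is at least $|N(X)|$. Therefore $|N(R\setminus N[X])|\le|N(R)|$. Since $R\setminus N[X]$ contains $W$ and $R$ is $W$-closest, $N[X]$ is disjoint from $R$. The vertex added in Step 3 is thus in neither $R$ nor $S\subseteq Y$, so it is in $K$. This proves the claim. The test can only end in Step 2, and $v$ is discarded.
\end{proof}

\subsection{Choosing the candidates}

\begin{proof}[Proof (of Lemma~\ref{lem:shadow})]
Let $t=\lfloor p^3\log_2n\rfloor+1$. For each prime $q$ among the first $t$ primes, and each union $Y$ of at most $p$ residue classes modulo $q$, put $U(Y)$ into $\mathcal U$.

Let $S$ and $F$ be as in Lemma~\ref{lem:test}. The product of $|s-f|$ over $s\in S$ and $f\in F$ is a positive integer of value at most $n^{p^3}$, so it has fewer than $t$ distinct prime divisors. One of our primes $q$ does not divide it. For this $q$, the union $Y$ of the residue classes meeting $S$ is disjoint from $F$, and Lemma~\ref{lem:test} applies.

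The $t$-th prime is $O(t^2)$, so we try $(p\log n)^{O(p)}$ sets $Y$. This is $2^{O(p\log p)}\cdot n$, because $(\ln n)^d\le d!\,n$ for every integer $d\ge0$.
\end{proof}

\section{Reduction to two labels per vertex}\label{sec:lists}

For pairwise disjoint vertex sets $A_1,\dots,A_m$, write $B_i=\bigcup_{j\ne i}A_j$. When all the values $\lambda(A_i,B_i)$ are finite, write $X_i=\Far(A_i,B_i)$. The next lemma shows in particular that no vertex lies in three of these regions.

\begin{lemma}\label{lem:three}
For distinct $i,j,k$ we have $X_i\cap N[X_j]\cap N[X_k]=\emptyset$.
\end{lemma}
\begin{proof}
Let the indices be $1,2,3$, and apply Lemma~\ref{lem:uncross} to $X_1,X_2,X_3$. Since $A_i$ is disjoint from $N[X_j]$ for $j\ne i$, each $X_i'$ is again an $(A_i,B_i)$-region. As the $X_i$ are minimum, the inequality of that lemma is an equality.

Suppose that some vertex of $X_1$ lies in $N[X_2]\cap N[X_3]$, and follow a path inside $X_1$ from it to $A_1$. The path ends outside $N[X_2]\cap N[X_3]$, so it has an edge $uu'$ with $u$ in this set and $u'$ not in it. By symmetry assume $u'\notin N[X_2]$. Then $u\notin X_2$, so $u\in X_1\cap N(X_2)\cap N[X_3]$. The inequality is therefore strict, a contradiction.
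\end{proof}

For an integer $b$, the procedure $\textsc{Branch}_b(A_1,\dots,A_m)$ is as follows.
\begin{enumerate}
\item If $\sum_i\lambda(A_i,B_i)>b$, then return.
\item Output $(X_1,\dots,X_m)$.
\item For every $i$ and every $v\in N(X_i)$, recurse with $A_i$ replaced by $A_i+v$.
\end{enumerate}
The sets remain disjoint, since $N(X_i)$ avoids $B_i$. Each call makes at most $b$ recursive calls. In each of them $\lambda(A_i,B_i)$ increases by Lemma~\ref{lem:far}, and no other term of the sum decreases. The depth is thus at most $b+1$, and the running time is $O^*(2^{O(b\log b)})$.

\begin{lemma}\label{lem:branch}
Let $R_1,\dots,R_m$ be disjoint vertex sets with no edge between any two of them and with $\sum_i|N(R_i)|\le b$. Suppose that $A_i\subseteq R_i$ meets every component of $G[R_i]$, for each $i$. Then some output of $\textsc{Branch}_b(A_1,\dots,A_m)$ satisfies $R_i\subseteq X_i$ for all $i$.
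\end{lemma}
\begin{proof}
Consider a deepest call in which $A_i\subseteq R_i$ still holds for all $i$. Each $R_i$ is an $(A_i,B_i)$-region, so this call passes Step 1. If some vertex of $R_i$ were outside $X_i$, then a path inside $R_i$ from $A_i$ to that vertex would contain some $v\in N(X_i)$. The recursive call for $i$ and $v$ would contradict our choice.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:lists})]
Run $\textsc{Branch}_b$ with $b=p(p+1)$ on each of the $2^{O(p\log p)}$ partitions $(A_1,\dots,A_m)$ of $W$. For each output, put the assignment $L(v)=\{i:v\in X_i\}$ into $\mathcal L$. By Lemma~\ref{lem:three}, every list has size at most two.

Let $R$ be $W$-closest with $|N(R)|\le p$. The components $R_1,\dots,R_m$ of $G[R]$ all meet $W$, so $m\le p+1$ and $\sum_i|N(R_i)|\le b$. Lemma~\ref{lem:branch}, applied to the partition $A_i=W\cap R_i$, gives an assignment that fits $R$.
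\end{proof}

\section{Finding a multicut with \textsc{Almost 2SAT}}\label{sec:sat}

For a 2CNF formula $\phi$ and a set $D$ of variables, let $\phi\setminus D$ consist of the clauses that contain no variable of $D$. The fixed-parameter tractability of \textsc{Almost 2SAT} is due to Razgon and O'Sullivan \cite{RO}. We use the following known version, which is proved in Appendix~\ref{app:sat}.

\begin{theorem}\label{th:sat}
In time $O^*(2^{O(p)})$, we can find a set $D$ of at most $p$ variables for which $\phi\setminus D$ is satisfiable, or determine that there is no such set.
\end{theorem}

\begin{proof}[Proof (of Lemma~\ref{lem:encoding})]
Pad each list arbitrarily to exactly two labels. For each $u\in U$, introduce a Boolean variable, also called $u$, whose value selects a label $c(u)\in L(u)$. Say that a vertex $s$ \emph{sees} $u\in U$ if there is an $s$--$u$ path, possibly of length zero, whose only vertex in $U$ is $u$. We impose two kinds of constraints on vertices $u,v\in U$.
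\begin{itemize}
\item[(a)] $c(u)=c(v)$, if some $u$--$v$ path has no internal vertex in $U$.
\item[(b)] $c(u)\ne c(v)$, if there is a pair $(s,t)\in\T$ such that $s$ sees $u$ and $t$ sees $v$. Here $u=v$ is allowed.
\end{itemize}
Each constraint forbids some assignments of the variables $u$ and $v$. Writing one clause on these variables for each forbidden assignment gives a 2CNF formula $\phi$ in polynomial time. We apply Theorem~\ref{th:sat} to $\phi$, and return the set $D$ if one is found.

We first show that such a $D$ is a multicut. Let $c$ be the labeling given by a satisfying assignment of $\phi\setminus D$, and suppose that a path in $G\setminus D$ joins a pair $(s,t)\in\T$. As $W\subseteq U$ is a multicut, the path meets $U$. Let $u_1,\dots,u_r$ be its vertices in $U$, in order from $s$. Then (a) gives $c(u_1)=\dots=c(u_r)$ and (b) gives $c(u_1)\ne c(u_r)$, a contradiction.

Now suppose that $R$ is as in the statement, and let $D=N(R)\subseteq U$. Number the components of $G[R]$ as in the definition of fitting. Every $u\in U\setminus D$ lies in some component $R_i$, and we set $c(u)=i\in L(u)$. Consider a constraint on $u,v\notin D$. The paths that define it meet $U$ only in $u$ or $v$, so they avoid $N(R)$, and each stays inside one component of $G[R]$. For (a), this gives $c(u)=c(v)$. For (b), it gives $s\in R_{c(u)}$ and $t\in R_{c(v)}$, whence $c(u)\ne c(v)$. Thus $\phi\setminus D$ is satisfiable, and the algorithm does not fail.
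\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Improving the running time}\label{sec:faster}

Only Lemma~\ref{lem:lists} takes more than $O^*(2^{O(p\log p)})$ time. The reason is that one vertex of $N(R)$ may be adjacent to many components, which forces $b$ to be quadratic. A preliminary run of \textsc{Branch} with three sets locates enough of these vertices to make $b$ linear. This gives another proof of the bound of Chu et al.\ \cite{CLLPTX}.

\begin{theorem}
Lemma~\ref{lem:lists}, and hence Theorem~\ref{th:main}, holds with running time $O^*(2^{O(p\log p)})$.
\end{theorem}
\begin{proof}
Run $\textsc{Branch}_{3p}$ on every ordered partition of $W$ into three possibly empty sets. For each output $(X_1,X_2,X_3)$, try the at most $2^{3p}$ subsets $S'$ of $N(X_1)$. For each $S'$, run $\textsc{Branch}_{3p}$ in $G\setminus S'$ on every partition of $W$. Form lists from its outputs as before, giving the vertices of $S'$ empty lists. This takes the stated time.

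Let $R$ be $W$-closest with $S=N(R)$ of size at most $p$, and let $R_1,\dots,R_m$ be the components of $G[R]$. For $s\in S$, let $d(s)$ be the number of these components adjacent to $s$. For the analysis only, color the components independently and uniformly with three colors. Let $S'$ be the set of vertices of $S$ adjacent to components of all three colors. A vertex $s\in S$ is outside $S'$ with probability at most $3(2/3)^{d(s)}$, and $d\,(2/3)^d\le1$ for all integers $d\ge0$. Hence some coloring satisfies
\[
\sum_{s\in S\setminus S'}d(s)\le3p.
\]
Fix this coloring, and let $Q_j$ be the union of the components of color $j$. Since $\sum_j|N(Q_j)|\le3p$, Lemma~\ref{lem:branch} shows that the run on $(W\cap Q_1,W\cap Q_2,W\cap Q_3)$ has an output with $Q_j\subseteq X_j$ for all $j$. Then $S'\subseteq N[X_1]\cap N[X_2]\cap N[X_3]$, so $S'\subseteq N(X_1)$ by Lemma~\ref{lem:three}. Thus the algorithm tries $S'$. In $G\setminus S'$, the sum $\sum_i|N(R_i)|$ equals the displayed sum, so Lemma~\ref{lem:branch} yields an assignment that fits $R$.
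\end{proof}

\appendix

\section{An algorithm for \textsc{Almost 2SAT}}\label{app:sat}

The argument below is the reduction to \textsc{Digraph Pair Cut} and the branching algorithm of \cite{KW}, adapted to the deletion of variables.

\begin{proof}[Proof (of Theorem~\ref{th:sat})]
Insert the variables one at a time, adding each clause once all its variables are present. As in iterative compression, we may then assume that we know a set $Q$ of at most $p+1$ variables and a satisfying assignment of $\phi\setminus Q$. After exchanging $x$ and $\overline x$ for some variables $x$, this assignment is all false.

Try the $3^{|Q|}$ ways of making each variable of $Q$ deleted, true, or false. In each case simplify the formula and subtract the number of deleted variables from $p$. Abandon the case if a clause becomes empty or $p$ becomes negative. Every remaining clause has the form $(x)$ or $(\overline x\vee y)$, or is \emph{negative}, that is, has only negative literals.

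Form a digraph on the remaining variables and a root $r$, with an arc $r\to x$ for each clause $(x)$ and an arc $x\to y$ for each clause $(\overline x\vee y)$. Let $N^+(R)$ be the set of out-neighbors of $R$ outside $R$. Call a set $R\ni r$ \emph{good} if $|N^+(R)|\le p$ and no negative clause has all its variables in $R$. A good set gives a solution: delete $N^+(R)$, make the variables of $R$ true, and make the others false. Conversely, in any solution the undeleted true variables together with $r$ form a good set.

For a set $F$ of variables, let $\mu(F)$ be the minimum of $|N^+(R)|$ over the sets $R\ni r$ disjoint from $F$. This is the size of a minimum vertex cut between $r$ and a new sink whose in-neighbors are the variables of $F$. Inequality \eqref{eq:sub} holds for $N^+$ with the same proof, so the minimizers are closed under intersection. The smallest minimizer $R_F$ therefore consists of $r$ and the variables $x$ with $\mu(F+x)>\mu(F)$.

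We search for a good set recursively, starting with $F=\emptyset$. If $\mu(F)>p$, no good set is disjoint from $F$, and we return. If $R_F$ is good, we are done. Otherwise some negative clause has all its variables in $R_F$, and we recurse on $F+x$ for each of its at most two variables $x$. A good set disjoint from $F$ omits one of these variables, so it remains available in one of the branches. Each branch increases $\mu$, so the depth is at most $p+1$. The total running time is $O^*(3^p\cdot2^p)$.
\end{proof}

\end{document}
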